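\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsfonts,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\up}{\widetilde{Sp}(n,\mb R)}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\epf}{$\Box$\medskip}

\begin{document}
\title{Restrictions of the Complementary Series of $\up$ to Arbitrary Connected Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the connected subgroups of $Sp(n,\mb R)$ over which the degenerate complementary series and the degenerate unitary principal series of the universal covering have equivalent restrictions. They are the subgroups that do not contain the pointwise stabilizer of an $(n-1)$-dimensional subspace of $\mb R^{2n}$. For every other connected subgroup, the restriction determines the continuous parameter up to sign.
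\end{abstract}

\section{Introduction}
Equip $V=\mb R^{2n}$ with the standard symplectic form $\Omega$. Put $G=Sp(n,\mb R)$ and write $\tilde G$ for its universal covering. If $H\subset G$ is a subgroup, $\tilde H$ denotes its preimage in $\tilde G$. The characters of the Siegel parabolic subgroup $\tilde P$ induce the degenerate principal series $I(\epsilon,t)$, where $\epsilon\in[0,1)$ and $t\in\mb C$. These representations are unitary for $t\in i\mb R$. For $t$ in a real interval determined by Sahi \cite{sahi}, they give the complementary series $C(\epsilon,t)$. We write $\pi(\epsilon,t)$ for a unitary representation of either kind.

H.~He proved that the restriction of $\pi(\epsilon,t)$ to $\widetilde{Sp}(p,\mb R)\tilde U(n-p)$ is independent of $t$ when $p\le n-p$ (\cite{he06}, \cite{he10}). He also sketched why this fails for $Sp(m+1,\mb R)\subset Sp(2m+1,\mb R)$. We settle the question for every connected subgroup, reductive or not.

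For a subspace $E\subset V$, let $G_E$ be the subgroup that fixes $E^\perp$ pointwise. It is generated by the transvections along vectors of $E$. The form $\Omega|_E$ may be degenerate.

\begin{thm}[Main Theorem]\label{main}
Let $n\ge2$ and let $H$ be a connected Lie subgroup of $Sp(n,\mb R)$.
\begin{enumerate}
\item Suppose that $H$ contains no $G_E$ with $\dim E=n+1$. Then $\pi(\epsilon,t)|_{\tilde H}$ is independent of $t$. In particular, every complementary series representation satisfies
$$C(\epsilon,t)|_{\tilde H}\cong I(\epsilon,0)|_{\tilde H}\cong I(\epsilon,i\lambda)|_{\tilde H}\qquad(\lambda\in\mb R).$$
\item Suppose that $H$ contains some $G_E$ with $\dim E=n+1$. Then $\pi(\epsilon,t)|_{\tilde H}\cong\pi(\epsilon,s)|_{\tilde H}$ if and only if $s=\pm t$.
\end{enumerate}
\end{thm}

Call a subgroup $H$ {\it rigid} if $\pi(\epsilon,t)|_{\tilde H}\cong I(\epsilon,0)|_{\tilde H}$ for every $\pi(\epsilon,t)$. Subgroups and conjugates of rigid groups are rigid.

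\begin{cor}\label{cor}
Let $n\geq 2$ and let $H$ be a connected Lie subgroup.
\begin{enumerate}
\item If $V$ is completely reducible under $H$, then $H$ is rigid if and only if it contains no conjugate of the standard subgroup $Sp([\frac n2]+1,\mb R)$.
\item If $H$ is solvable, or if $\dim H<\frac12(n+1)(n+2)$, then $H$ is rigid. The dimension bound is sharp.
\end{enumerate}
\end{cor}

For example, the compact factor $U(n-p)$ in He's theorem may be replaced by any proper connected irreducible subgroup of $Sp(n-p,\mb R)$, or by the identity component of its Siegel parabolic subgroup. We do not classify the disconnected rigid subgroups, although the sufficient condition in Theorem \ref{inv} applies to them.

The closest earlier results are those of He. Besides the theorem above, he decomposes $I(\epsilon,i\lambda)$ under $\widetilde{Sp}(p,\mb R)\widetilde{Sp}(n-p,\mb R)$ (\cite{he10}, \cite{heind}), and he treats the Borel subgroup for $n=1$ (\cite{heheis}). Neretin proposed studying the restrictions of the Stein--Sahi complementary series to symmetric subgroups as deformations of $L^2$ on pseudo-Riemannian symmetric spaces (\cite{ner1}, \cite{ner2}). By Corollary \ref{cor}, the deformations given by $C(\epsilon,t)$ are unitarily trivial for $U(a,n-a)$, $GL_0(n,\mb R)$, $Sp(\frac n2,\mb C)$ and $Sp(\frac n2,\mb R)^2$.

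As in \cite{he06}, we obtain unitary equivalences from unbounded intertwining operators. When $H$ has an invariant polynomial in the Pl\"ucker coordinates, we multiply by a power of it (Section 4). Some rigid reductive groups have no such polynomial, and for them we use a fractional derivative along an invariant flow (Section 5). Section 6 shows that these two constructions suffice when $H$ preserves no nonzero isotropic subspace. Sections 7 and 8 treat the remaining groups, and Section 9 proves part (2).

\section{A Lemma on Polar Decomposition}
The following standard fact replaces the Friedrichs extension used in \cite{he06}.

\begin{lem}\label{polar}
Let a group $H$ act unitarily on $\mc H_1$ and $\mc H_2$. Let $T$ be an equivariant linear map from a dense invariant subspace of $\mc H_1$ onto a dense subspace of $\mc H_2$. If $T^*$ has dense domain and dense range, then the two representations are unitarily equivalent.
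\end{lem}
\pf The operator $T$ is closable. Its closure $\bar T$ is equivariant and injective, and it has dense range. So in the polar decomposition $\bar T=U|\bar T|$ the factor $U$ is unitary. By the uniqueness of this decomposition, $U$ is equivariant. \epf

\section{Complementary Series and the Invariant Form}
We identify $\f{sp}(V)$ with $S^2V$, letting $ab$ act by $x\mapsto\Omega(a,x)b+\Omega(b,x)a$. For subspaces $E_1,E_2$, the span of the products is written $E_1E_2$. The group $G_E$ is connected and has Lie algebra $S^2E$.

Let $P$ be the stabilizer of a standard Lagrangian $L_0$, and let $X=G/P$. We keep the conventions of \cite{he06}. Thus $\mu^\epsilon$ runs over the unitary characters of the component group of $\tilde P$, $\nu(p)=|\det(p|_{L_0})|$, $\rho=\frac{n+1}2$, and
$$I^\infty(\epsilon,t)=\{f\in C^\infty(\tilde G)\mid f(gp)=\mu^{\epsilon}(p)^{-1}\nu(p)^{-t-\rho}f(g)\ \ (p\in\tilde P)\}.$$
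Let $(f_1,f_2)_X$ be the integral of $f_1\overline{f_2}$ over $\tilde U(n)/\tilde O(n)\cong X$. The corresponding completion is $I_X(\epsilon,t)$.

\begin{thm}[Thm A, \cite{sahi}]
Let $n\ge2$ and $t\in\mb R\setminus\{0\}$. Then $I(\epsilon,t)$ is irreducible and unitarizable exactly when $|t|<{\rm dist}(2\epsilon+\rho,\mb Z)$.
\end{thm}

In particular $|t|<\frac12$. Our proof passes to smaller symplectic groups, so we allow $n=1$ from now on. For every $n\geq 1$, the symbol $C(\epsilon,t)$ will mean that $0<|t|<\frac12$ and that $I^\infty(\epsilon,t)$ has been completed with respect to a continuous invariant inner product $(\,,)_{\epsilon,t}$. Since $\pi(\epsilon,t)\cong\pi(\epsilon,-t)$, {\it we always take $t>0$ in $C(\epsilon,t)$}.

We recall the form of the inner product (\cite{sahi}, \cite{boo}; see \cite{puk} for $n=1$). The $\tilde U(n)$-types have multiplicity one. Their highest weights are the weakly decreasing sequences $m\in(2\epsilon+2\mb Z)^n$. On the type $m$ we have $(\,,)_{\epsilon,t}=a_m(\,,)_X$. Whenever $m$ and $m+2e_i$ are both dominant,
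\begin{equation}\label{rec}
(x+t)\,a_{m+2e_i}=(x-t)\,a_m,\qquad x=m_i+\rho+1-i .
\end{equation}

\begin{lem}\label{form}
The space $I_X(\epsilon,t)$ embeds continuously, equivariantly and densely in $C(\epsilon,t)$. There is a bijection $f'\mapsto f'^{\sharp}$ from $I^\infty(\epsilon,-t)$ onto $I^\infty(\epsilon,t)$ such that $(f,f')_X=(f,f'^\sharp)_{\epsilon,t}$ for all $f\in I^\infty(\epsilon,t)$.
\end{lem}
\pf Positivity forces $|x|>t$ in (\ref{rec}). Hence $a_m=\prod_ib_i(m_i)$, where each $b_i$ is positive with successive ratios $\frac{x-t}{x+t}$. These ratios exceed $1$ for $x<0$ and are less than $1$ for $x>0$. So $a_m$ is bounded, which gives the first assertion. The ratios are $1+O(|x|^{-1})$, so $a_m^{-1}$ has polynomial growth. Therefore division by $a_m$ on each type is a bijection on smooth sections. \epf

\section{Multipliers and Invariant Polynomials}
Fix a unit vector $v_0\in\Lambda^nL_0$. Put $v(g)=gv_0$, and let $\hat X=Gv_0\subset\Lambda^nV$ be the cone of Pl\"ucker vectors of Lagrangians. For an even function $F$ on $\hat X$, we write $\int_XF$ for its $U(n)$-invariant average over the unit vectors of $\hat X$.

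Part (2) of the next lemma is a real analogue of the bounds of Hwang and Smirnov for log canonical thresholds on flag varieties (\cite{hwang}, \cite{smirnov}).

\begin{lem}\label{int}
Let $0\le s<1/d$.
\begin{enumerate}
\item Let $\varphi\ne0$ be a complex polynomial on $\mb R^N$ of degree at most $d$ in each variable. Then the integrals of $|\varphi|^{-s}$ over the translates of the unit cube are uniformly bounded.
\item Let $F$ be a homogeneous polynomial of degree $d$ on $\Lambda^nV$ with $F|_{\hat X}\neq0$. Then $\int_X|F|^{-s}<\infty$.
\end{enumerate}
\end{lem}
\pf Let $J$ be a unit interval, $1\le l\le d$ and $z_1,\dots,z_l\in\mb C$. H\"older's inequality gives
$$\int_J\prod_{i=1}^l|x-z_i|^{-s}dx\le\prod_{i=1}^l\Big(\int_J|x-z_i|^{-ls}dx\Big)^{1/l}\le C(d,s).$$
So the integral of $|\varphi|^{-s}$ in the last variable is at most $C|\varphi_1|^{-s}$, where $\varphi_1$ is the leading coefficient. Part (1) follows by induction on $N$.

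The charts $x\mapsto\exp(x)v$ cover $X$, where $v\in\hat X$, $R$ is a Lagrangian complementary to that of $v$, and $x\in S^2R$. Choose a basis of $S^2R$ consisting of squares $a^2$. These commute, and each acts on $\Lambda^nV$ with square zero. So $\exp(x)v$ has degree at most $1$ in each coordinate. The polynomial $F(\exp(x)v)$ is nonzero because the chart is dense. Apply (1) and the compactness of $X$. \epf

We shall need multipliers with values in operators. Let $\hat H$ be a group with a homomorphism into $\tilde G$. Let $\tau$ be a unitary representation of $\hat H$ on $\mc K=L^2(Y,\mc V)$, where $Y$ is a $\sigma$-finite standard measure space and $\mc V$ is a separable Hilbert space. Let $\Delta_y(v)$ be a measurable family of positive injective self-adjoint operators on $\mc V$, defined for almost all $(y,v)\in Y\times\hat X$. Put $\Delta(v)=\int^\oplus\Delta_y(v)\,dy$.

\begin{lem}\label{mult}
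Assume the following.
\begin{enumerate}
\item[(a)] $\Delta(cv)=|c|\Delta(v)$ and $\Delta(hv)=\tau(h)\Delta(v)\tau(h)^{-1}$ for $c\in\mb R^\times$ and $h\in\hat H$.
\item[(b)] There is a countable set $\mc E\subset\mc V$ such that, for each $s\in(-\frac12,\frac12)$ and almost every $y$,
$$\int_X\|\Delta_y(v)^s\phi\|^2<\infty\qquad(\phi\in\mc E),$$
and $\Delta_y(v)^s\mc E$ has dense span in $\mc V$ for almost every $v$.
\end{enumerate}
Then $\pi(\epsilon,t)\otimes\tau\cong I(\epsilon,0)\otimes\tau$ as representations of $\hat H$, for every $\pi(\epsilon,t)$.
\end{lem}
\pf Realize $I(\epsilon,0)\otimes\tau$ on $\mc K$-valued sections. For $f\in I^\infty(\epsilon,s)$ put
$$T_s(f\otimes\phi)(g)=f(g)\,\Delta(v(g))^s\phi .$$
By (a), this is a section with parameter $0$, and $T_s$ is equivariant. For $t\in i\mb R$ the map $T_t$ is unitary.

Let $0<t<\frac12$. Let $\mc S$ be the space of $\phi\in\mc K$ with $\int_X\|\Delta(v)^{\pm t}\phi\|^2<\infty$. It is invariant, since each $h$ changes the measure on $X$ and the norm of $\Lambda^nV$ by bounded factors. It contains $1_B\otimes\phi$ whenever $\phi\in\mc E$, $B\subset Y$ has finite measure, and the integrals in (b) for $s=\pm t$ are bounded on $B$. By (b), we can choose a countable set $\mc E_1$ of these vectors such that $\Delta(v)^s\mc E_1$ has dense span in $\mc K$, for $s=0,\pm t$ and almost every $v$.

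Now $T_{\pm t}$ maps $I^\infty(\epsilon,\pm t)\otimes\mc S$ into $I(\epsilon,0)\otimes\mc K$. Suppose that $\psi$ is orthogonal to its range. For $\phi\in\mc E_1$, the integrable section $(\psi,\Delta^{\pm t}\phi)_{\mc K}$ is orthogonal to all smooth sections, so it vanishes almost everywhere. Hence $\psi=0$, and both ranges are dense. Finally,
$$(T_t(f\otimes\phi),T_{-t}(f'\otimes\phi'))=(f,f')_X(\phi,\phi')=(f,f'^\sharp)_{\epsilon,t}(\phi,\phi').$$
Regarding $T_t$ as an operator from $C(\epsilon,t)\otimes\mc K$, we get $T_t^*T_{-t}(f'\otimes\phi')=f'^\sharp\otimes\phi'$. So $T_t^*$ has dense domain and dense range, and Lemma \ref{polar} applies. \epf

\begin{thm}\label{inv}
Let $H$ be any subgroup of $G$. Suppose that $F$ is a homogeneous polynomial of degree $d\ge1$ on $\Lambda^nV$, that $F|_{\hat X}\ne0$, and that $|F|$ is $H$-invariant. Then $H$ is rigid.
\end{thm}
\pf Apply Lemma \ref{mult} with $\mc K=\mb C$ and $\Delta=|F|^{1/d}$. Condition (b) is Lemma \ref{int}(2). \epf

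\section{Fractional Derivatives along an Invariant Flow}
Let $V_{\mb C}=V_1\oplus V_2\oplus V_3$ be an $\Omega$-orthogonal decomposition with $\dim V_i=2n_i\le n$. Assume that complex conjugation preserves $V_1$, and either preserves or exchanges $V_2$ and $V_3$. Let $M$ be the subgroup of $G$ preserving each $V_i$.

\begin{thm}\label{triple}
The group $M$ is rigid.
\end{thm}

For $n=3$, the action of $M$ on $X$ is the one in Garrett's triple product integral \cite{garrett}. Its generic stabilizer rescales the Pl\"ucker vector, so Theorem \ref{inv} does not apply.

Write $\Omega=\Omega_1+\Omega_2+\Omega_3$ according to the decomposition. Let $\beta$ be $\Omega_2-\Omega_3$, multiplied by $i$ if $V_2$ and $V_3$ are exchanged. This is a real $M$-invariant form.

We first construct a complex Lagrangian $L$ as a direct sum. For each pair $\{i,j\}$, with remaining index $l$, take $[\frac n2]-n_l$ graphs of anti-symplectic isomorphisms from a plane in $V_i$ to a plane in $V_j$. All these planes are chosen symplectic and mutually orthogonal. The form $\beta$ is nondegenerate on each graph. If $n$ is even, the planes exhaust $V_{\mb C}$. The invariant linear form $v\mapsto\langle\beta^{n/2},v\rangle$ is then nonzero on $\Lambda^nL$, and so, by Zariski density, it is not identically zero on $\hat X$. Theorem \ref{inv} proves Theorem \ref{triple} in this case.

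Assume for the rest of this section that $n$ is odd. One plane is left in each $V_i$, with symplectic coordinates $(y_i,y_i')$. Complete $L$ by the three-dimensional space $y_i'=\sum_{j\ne i}y_j$. On it $\beta$ is a nonzero multiple of
$$-dy_1\wedge dy_2+dy_1\wedge dy_3+2\,dy_2\wedge dy_3 .$$
So $\ker\beta|_L$ is the line through $y=(2,-1,-1)$, which has a nonzero $V_1$-component. Also $L\cap V_1=0$.

For $v\in\Lambda^nV$, let $e(v)$ be the $V_1$-component of the contraction of $v$ with $\beta^{(n-1)/2}$. The map $e$ is real, linear and $M$-equivariant. Define a cubic equivariant map by
$$Z(v)=e(v)^2\cdot v ,$$
where $e(v)^2\in S^2V_1$ acts on $\Lambda^nV$. Suppose that $v$ represents a Lagrangian $L_v$. Then $Z(v)=0$ if $e(v)\in L_v$, and otherwise $Z(v)$ represents the Lagrangian spanned by $e(v)$ and $L_v\cap e(v)^\perp$. For the Lagrangian $L$ above, the contraction spans $\ker\beta|_L$, so $e(v)\notin L$. Hence $X_0=\{Z\ne0\}\subset X$ is open and of full measure.

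\begin{lem}\label{Z}
$\int_X|Z|^{-t}<\infty$ for $0<t<\frac12$.
\end{lem}
\pf Call a Lagrangian $R$ {\it split} if $R_{\mb C}=R_1\oplus R_2\oplus R_3$ with $R_i\subset V_i$. Every Lagrangian is transverse to one of the $2^n$ coordinate Lagrangians of any given symplectic basis, hence to a complex split one. The real split Lagrangians are Zariski dense in the irreducible variety of complex ones. So, given a point of $X$, we can choose a real split $R$ transverse both to that point and to some nonzero value of $Z|_{\hat X}$. Let $v_R$ represent $R$, and let $v_1$ represent a real split complement. Then
$$\varphi(x)=Z(\exp(x)v_1)\wedge v_R\qquad(x\in S^2R)$$
is a nonzero polynomial on a chart containing the given point. It suffices to show that $|\varphi|^{-t}$ is locally integrable.

By equivariance, $\varphi$ is constant along $\bigoplus S^2R_i$. An element $a\in\prod GL(R_i)$ multiplies $v_R$ by $\det a$ and $v_1$ by $(\det a)^{-1}$. Since $Z$ is cubic and equivariant,
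$$\varphi(a\cdot x)=(\det a)^2\varphi(x).$$
Thus, in any basis adapted to the $R_i$, each index occurs exactly twice in each monomial of $\varphi$. It follows that $\varphi$ has degree at most $2$ along every direction $by$ with $b\in R_i$ and $y\in R_{\mb C}$.

If all $V_i$ are real, the real directions of this kind span $S^2R$. Otherwise $S^2R$ is spanned by the real $by$ with $b\in R_1$, together with $b\bar b$ and $b^2+\bar b^2$ for $b\in R_2$. In both cases Lemma \ref{int}(1) applies in suitable real coordinates with $d=2$. \epf

Since $e(v)^2$ lies in the Lie algebra of $M$, we have $e(Z(v))=e(v)^2\cdot e(v)=0$. Hence $e$ and $Z$ are constant along the line $\exp(u\,e(v)^2)v=v+uZ(v)$. For $g\in\tilde G$ lying over $X_0$, put
$$\psi_u(g)=\exp\big(u\,e^2/|e|^2\big)\,g,\qquad e=e(v(g)).$$
This is a flow commuting with the right action of $\tilde P$. Using the Euclidean inner product of $\Lambda^nV$, define a function on $X_0$ by
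\begin{equation}\label{time}
\vartheta(v)=|e(v)|^2\,\frac{(v,Z(v))}{|Z(v)|^2}.
\end{equation}
Then $\vartheta\circ\psi_u=\vartheta+u$. So the flow identifies $X_0$ with $\Sigma\times\mb R$, where $\Sigma=\{\vartheta=0\}$.

\begin{lem}\label{flow}
The flow $\psi_u$ acts unitarily on $I(\epsilon,0)$.
\end{lem}
\pf The cone $\hat X$ has a $G$-invariant measure $dv$, homogeneous of degree $2\rho$. For $F\in I(\epsilon,0)$, the function $|F|^2$ on $\hat X$ is homogeneous of degree $-2\rho$. So $\|F\|_X^2$ is a constant times $\int_{1\le|e(v)|\le2}|F|^2dv$. As $e$ is constant along the flow, it remains to show that the vector field $Z$ has divergence zero.

In a real basis of $V_1$ we have $Z=\sum e_ae_bZ_{ab}$. The fields $Z_{ab}$ come from $\f{sp}(V_1\cap V)$ and preserve $dv$. Hence ${\rm div}\,Z=\sum Z_{ab}(e_ae_b)$. By equivariance this is an $Sp(V_1\cap V)$-invariant quadratic form in $e(v)$, and so it is zero. \epf

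\noindent Proof of Theorem \ref{triple} for odd $n$:
By Lemma \ref{flow}, $I(\epsilon,0)=L^2(\Sigma)\otimes L^2(\mb R,du)$, where $L^2(\Sigma)$ denotes square integrable sections over $\Sigma$ for a suitable smooth measure. Let $\mc D_s\subset I^\infty(\epsilon,s)$ be the space of sections compactly supported in $X_0$. Put $D=-i\,d/du$. For $|{\rm Re}\,s|<\frac12$ define
$$T_s:\mc D_s\to I(\epsilon,0),\qquad T_sf=|D|^{s/2}(|e|^sf).$$
Rescaling $u$ gives
$$(T_sf)(g)=|D|^{s/2}f\big(\exp(u\,e(v(g))^2)\,g\big)\Big|_{u=0},$$
which shows that $T_s$ commutes with $\tilde M$. Its range is dense, because $|D|^{s/2}C_c^\infty(\mb R)$ is a dense subspace of $L^2(\mb R)$. For imaginary $s$, $T_s$ extends to a unitary operator.

Let $0<t<\frac12$. By Lemma \ref{form}, $\mc D_t$ is dense in $C(\epsilon,t)$. For $f\in\mc D_t$ and $f'\in\mc D_{-t}$ we have
$$(T_tf,T_{-t}f')=(f,f')_X=(f,f'^\sharp)_{\epsilon,t}.$$
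So $T_t^*$ has dense domain.

To control its range we use Hardy's inequality \cite{herbst}: for $0<t<1$,
$$\int_{\mb R}|u|^{-t}|\phi(u)|^2du\le C\,\big\||D|^{t/2}\phi\big\|_2^2\qquad(\phi\in C_c^\infty(\mb R)).$$
By (\ref{time}), $|u|\le|e|^2/|Z|$ on unit vectors. Therefore $\int_X|Z|^t|f|^2\le C\|T_tf\|^2$. The Cauchy--Schwarz inequality and Lemma \ref{Z} now give
$$\int_X|f|\le C'\|T_tf\|\qquad(f\in\mc D_t).$$
So for {\it every} $f'\in I^\infty(\epsilon,-t)$, the functional $T_tf\mapsto(f,f')_X=(f,f'^\sharp)_{\epsilon,t}$ is bounded. By the Riesz theorem, $f'^\sharp$ lies in the range of $T_t^*$. That range is therefore dense, and Lemma \ref{polar} applies. \epf

\section{Subgroups without Invariant Isotropic Subspaces}
\begin{lem}\label{span}
Let $\f h$ be a subalgebra of $S^2V$, over $\mb R$ or $\mb C$. Let $w$ be an analytic map from a connected manifold into $V$ with $w(y)^2\in\f h$ for all $y$. If the span $E$ of its image is not isotropic, then $S^2E\subset\f h$.
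\end{lem}
\pf We have $[a^2,b^2]=4\Omega(a,b)ab$. The analytic function $\Omega(w(y),w(y'))$ is nonzero on a dense set. By continuity, $w(y)w(y')\in\f h$ for all $y,y'$. \epf

Let $W$ be a symplectic space of dimension $2q$. Let $Y_k\subset\Lambda^kW$ be the cone of vectors $u_1\wedge\dots\wedge u_k$ with all $\Omega(u_i,u_j)=0$. Its real points are Zariski dense in its complex points. We use freely that an $SL(k)$-invariant polynomial in $(u_1,\dots,u_k)$ is a polynomial in $u_1\wedge\dots\wedge u_k$.

\begin{lem}\label{irr}
Let $H$ be a proper connected Lie subgroup of $Sp(W)$ acting irreducibly on the real space $W$. Then at least one of the following holds.
\begin{enumerate}
\item $W_{\mb C}$ is the orthogonal direct sum of two complex conjugate invariant subspaces.
\item For each $1\le k\le q$, some homogeneous $H$-invariant polynomial of positive degree on $\Lambda^kW$ is not identically zero on $Y_k$.
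\end{enumerate}
\end{lem}
\pf The commutant of $H$ is a division algebra, stable under the symplectic adjoint $*$. Suppose that it contains $J\ne0$ with $J^*=-J$. Then $J$ has trace zero, so we may assume $J^2=-1$. The forms $b=\Omega(J\cdot,\cdot)$ and $\pm\Omega$ are the real and imaginary parts of a nondegenerate Hermitian form. The invariant $\det(b(u_i,u_j))$ is nonzero on $k$ vectors of an orthogonal basis for that form, so (2) holds. If there is no such $J$, then $*$ is the identity and the commutant is $\mb C$ or $\mb R$. If it is $\mb C$, its eigenspaces give (1).

In the remaining case we complexify. Thus $H$ is a complex semisimple group, irreducible on $W$, and $\f h\ne S^2W$.

{\it The case $k\le2$.} Let $\lambda$ be the highest weight of $W$, and let $w_{\pm}$ be weight vectors of weights $\pm\lambda$. We first show that $2\lambda$ is not a root; the same distinction is used in \cite{knop}. If it were a root, then $w_+^2\in\f h$, since the weight $2\lambda$ occurs once in $S^2W$. Lemma \ref{span}, applied to $h\mapsto hw_+$, would give $\f h=S^2W$.

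Let ${\rm pr}:S^2W\to\f h$ be the orthogonal projection for the trace form. Put $\Theta(w)={\rm tr}\big(({\rm pr}\,w^2)^2\big)$, an invariant quartic form. We have ${\rm pr}\,(w_++w_-)^2=2\,{\rm pr}(w_+w_-)$. This is a nonzero multiple of the element of the Cartan subalgebra dual to $\lambda$. So $\Theta\ne0$, which settles $k=1$.

A linear factor of $\Theta$ would define an invariant hyperplane. Hence every irreducible factor of $\Theta$ has multiplicity at most $2$. Since $Sp(W)$ is transitive on $\mb P(W)$, a general isotropic line is transverse to the reduced hypersurface $\Theta=0$ (\cite{kleiman}). On that line $\Theta$ is a binary quartic without a triple root. So some homogeneous $SL(2)$-invariant of positive degree is nonzero on it. This settles $k=2$.

{\it The case $k\ge3$, $\f h$ not simple.} Here $W=W_1\otimes W_2$ and $H\subset Sp(W_1)SO(W_2)$, with $\dim W_1=2m$ and $\dim W_2=l\ge3$. Write $k=k_1+\dots+k_m$ with $k_i\in\{0,2,3,\dots,l\}$. To do so, divide $k$ by $l$, and if the remainder is $1$ replace $l+1$ by $(l-1)+2$.

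Take a symplectic basis $e_i,f_i$ of $W_1$ and an orthonormal basis $b_s$ of $W_2$. Declare both to be orthonormal for Hermitian inner products. The vectors
$$(e_i+\exp(2\pi\sqrt{-1}\,s/k_i)f_i)\otimes b_s\qquad(1\le i\le m,\ 1\le s\le k_i)$$
are Hermitian orthogonal, and their exterior product $u$ lies in $Y_k$. For $x\in\f{sp}(W_1)$ the roots of unity cancel, and
$$\frac{(xu,u)}{(u,u)}=\frac12\sum_ik_i\big[(xe_i,e_i)+(xf_i,f_i)\big]=0 .$$
For $x\in\f{so}(W_2)$ we also have $(xu,u)=0$, since $(xb_s,b_s)=0$. By the Kempf--Ness theorem \cite{kn}, the orbit of $u$ under $Sp(W_1)SO(W_2)$ is closed. So a homogeneous invariant separates $u$ from $0$.

{\it The case $k\ge3$, $\f h$ simple.} Suppose that (2) fails for $k$. By complete reducibility, $\mb C[Y_k]^H=\mb C$. The ring $\mb C[Y_k]$ is factorial, because $Y_k$ is the highest weight cone of a fundamental representation of $Sp(W)$ (\cite{vp}). Since $H$ is connected and has no nontrivial characters, every invariant rational function on $Y_k$ is then constant. By Rosenlicht's theorem, $H$ has a dense orbit (\cite{pv}). The dimension $2k(q-k)+\frac12k(k+1)+1$ of $Y_k$ is concave in $k\in[3,q]$, so
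\begin{equation}\label{dim}
\dim\f h\ \ge\ \min\big(6q-11,\ \tfrac12q(q+1)+1\big)\ >\ \dim W .
\end{equation}
The irreducible modules of a simple Lie algebra $\f h$ of dimension less than $\dim\f h$ are known (\cite{ave}, \cite{sk}). The symplectic ones with $\f h\ne\f{sp}(W)$ are as follows.
$$\begin{array}{c|cccccc}
\f h&C_3&A_5&B_5&D_6&E_7&B_6\\ \hline
\dim W&14&20&32&32&56&64\\
\dim\f h&21&35&55&66&133&78\\
\mbox{minimum in (\ref{dim})}&29&49&85&85&157&181
\end{array}$$
Each of them contradicts (\ref{dim}). \epf

Let $W\subset V$ be a symplectic subspace of dimension $n+k$, with $k\ge1$. Contraction with the volume form of $W^\perp$ gives a linear map
$$c_W:\Lambda^nV\to\Lambda^kW,$$
equivariant under $Sp(W)\times Sp(W^\perp)$. Suppose that $v$ represents a Lagrangian $L$. If $L\cap W^\perp=0$, then $c_W(v)$ represents the $k$-dimensional isotropic space $L\cap W$. Otherwise $c_W(v)=0$. Since $Sp(W)$ is transitive on isotropic $k$-planes, $c_W(\hat X)$ contains $Y_k\setminus\{0\}$.

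\begin{thm}\label{aniso}
Let $H\subset G$ be a connected Lie subgroup that preserves no nonzero isotropic subspace. Then $H$ is rigid, or there is an invariant symplectic subspace $W$ with $\dim W>n$ and $S^2W\subset\f h$.
\end{thm}
\pf Every invariant subspace is nondegenerate. So $V$ is an orthogonal sum of irreducible subspaces, and $\f h$ is reductive.

Suppose that all summands have dimension at most $n$. As long as there are four or more, merge the two smallest; their sum still has dimension at most $n$. We end with at most three summands, and Theorem \ref{triple} applies.

Otherwise some summand $W$ has dimension $n+k>n$. If $H$ maps onto $Sp(W)$, a simple ideal of $\f h$ maps isomorphically onto $\f{sp}(W)$. It acts trivially on $W^\perp$, since $\dim W^\perp<\dim W$. So $S^2W\subset\f h$. If $H$ does not map onto $Sp(W)$, apply Lemma \ref{irr} to its image. In case (1), use Theorem \ref{triple} with $V_1=W^\perp_{\mb C}$. In case (2), compose the invariant with $c_W$ and use Theorem \ref{inv}. \epf

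\section{A Mixed Model for Maximal Parabolic Subgroups}
We now restrict $\pi(\epsilon,t)$ to the stabilizer $Q$ of an isotropic subspace $R$ of dimension $r$. The general shape of such restrictions comes from the work of Howe (\cite{howe}; see also \cite{heheis}). The formula below is a Hilbert space version of the familiar computation of Fourier--Jacobi modules of degenerate principal series (see for example \cite{iy}).

Using standard basis vectors, write
$$V=R\oplus V'\oplus R^*,\qquad V'=R'\oplus L_0',\qquad L_0=R^*\oplus L_0',$$
where $R'$ and $L_0'$ are Lagrangian in $V'$. Put $n'=n-r$. Objects attached to $G'=Sp(V')$ carry a prime. If $n'=0$, we take $\tilde G'$ and all $\pi'$ to be trivial. The unipotent radical of $Q$ is $N_R=\exp(S^2R+RV')$. The group
$$\hat Q=(\tilde G'\times\widetilde{GL}(R))\ltimes N_R$$
maps onto $\tilde Q$. Write elements of $S^2(R\oplus R')$ as $(z,y,x)\in S^2R\oplus RR'\oplus S^2R'$. The dual variable is a symmetric form
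$$\Xi=\begin{pmatrix}\xi&\eta\\ {}^t\eta&\zeta\end{pmatrix}$$
on $R\oplus R'$. Fourier transforms have kernel $e^{-i\langle\cdot,\Xi\rangle}$.

Let $\mc K=L^2(N_R/N_R\cap P)=L^2(dz\,dy)$. It carries a natural unitary representation $\sigma$ of $(P'\times GL(R))\ltimes N_R$, given by normalized conjugation and by translation. The Fourier transform gives $\mc K=\int^\oplus\mc K_\xi\,d\xi$ with $\mc K_\xi=L^2(d\eta)$. For nondegenerate $\xi$, $\mc K_\xi$ is the Schr\"odinger model attached to the symplectic space $(R\otimes V',\xi\otimes\Omega)$. Let $\omega_\xi$ be the oscillator representation of $\tilde G'$ on it, and put $\omega=\int^\oplus\omega_\xi\,d\xi$. Let $\mc K^j$ be the part of $\mc K$ on which $\xi$ has $j$ positive eigenvalues. The usual formulas for the Schr\"odinger model (\cite{lv}) give the following.
\begin{enumerate}
\item[(i)] $\tau(g'ab)=\mu^\epsilon(a)\,\omega(g')\sigma(ab)$, for $g'\in\tilde G'$, $a\in\widetilde{GL}(R)$, $b\in N_R$, is a unitary representation of $\hat Q$. It preserves each $\mc K^j$; call the restriction $\tau_j$.
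\item[(ii)] On $\mc K^j$ we have $\omega|_{\tilde P'}=\gamma_j\,\sigma|_{\tilde P'}$, where the character $\gamma_j$ is trivial on the identity component.
\item[(iii)] For $x\in S^2R'$, $\omega_\xi(\exp x)$ is multiplication by $\exp(-i\langle x,{}^t\eta\xi^{-1}\eta\rangle)$.
\end{enumerate}
Define $\epsilon_j$ by $\mu^{\epsilon_j}=\mu^\epsilon\gamma_j^{-1}$ on $\tilde P'$. Neither $\epsilon_j$ nor $\tau_j$ depends on $t$.

\begin{thm}\label{par}
If $\pi(\epsilon,t)$ exists, then so does each $\pi'(\epsilon_j,t)$, and
$$\pi(\epsilon,t)|_{\hat Q}\cong\bigoplus_{j=0}^r\pi'(\epsilon_j,t)\otimes\tau_j .$$
\end{thm}

We need the Fourier description of the inner product, of the kind introduced by Stein \cite{stein}. Identify $S^2(R\oplus R')$ with the big cell of $X$.

\begin{lem}\label{fourier}
The Schwartz functions on the big cell are dense in $C(\epsilon,t)$. On them
$$(f_1,f_2)_{\epsilon,t}=\int\hat f_1(\Xi)\overline{\hat f_2(\Xi)}\;c(\Xi)\,|\det\Xi|^{-t}d\Xi ,$$
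where $c(\Xi)$ depends only on the signature of $\Xi$.
\end{lem}
\pf The Schwartz space embeds continuously and densely in $I_X(\epsilon,t)$, hence in $C(\epsilon,t)$ by Lemma \ref{form}. The inner product is translation invariant. By the Bochner--Schwartz theorem it equals $\int\hat f_1\overline{\hat f_2}\,dm$ for a positive tempered measure $m$. Invariance under the Levi factor means that $\Xi\mapsto{}^ta\,\Xi\,a$ scales $m$ by $|\det a|^{n+1-2t}$.

Consider a $GL(n,\mb R)$-orbit of rank $l<n$. It is the quotient of the $l\times n$ matrices of rank $l$ by an orthogonal group, so it has a measure that scales by $|\det a|^l$. No other exponent is possible, because $|\det|$ is nontrivial on the stabilizer. Since $n+1-2t>l$, the orbit has $m$-measure zero. On each open orbit, relative invariance determines $m$ up to a constant. \epf

\noindent Proof of Theorem \ref{par}:
Let $\mc S_j\subset\mc K^j$ consist of the Schwartz functions whose Fourier transforms are supported over a compact set of nondegenerate $\xi$. This is a dense $\hat Q$-invariant subspace. For $\phi\in\mc S_j$ define $\phi_t$ by $\hat\phi_t=|\det\xi|^{t/2}\hat\phi$. For $f\in I'^\infty(\epsilon_j,t)$ put
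$$\Psi(f\otimes\phi)(g'b)=f(g')\,\big(\omega(g')^{-1}\phi_t\big)(b)\qquad(g'\in\tilde G',\ b\in N_R).$$
By (ii) and the relation $\rho=\rho'+\frac r2$, this defines a section with parameter $(\epsilon,t)$ over the open $Q$-orbit $\{L\mid L\cap R=0\}$.

The map $\Psi$ is equivariant for $\tilde G'$ and $N_R$ by (i). An element $a\in\widetilde{GL}(R)$ acts on the section by applying $\mu^\epsilon(a)|\det a|^{-t}\sigma(a)$ to $\phi_t$, and the result is $(\tau(a)\phi)_t$. So $\Psi$ is $\hat Q$-equivariant.

The open orbit has full measure, and it fibres over $X'$ with fibre $N_R/N_R\cap P$. For imaginary $t$, the norm of $I(\epsilon,t)$ is obtained by integrating over the fibre and then over $X'$. Hence $\Psi$ extends to the required unitary equivalence in that case.

Let $0<t<\frac12$. The norm $\|F\|_X$ is the norm of $|v(g)|^tF(g)$ in $I(\epsilon,0)$, and $|v(g)|^t$ grows polynomially along the fibres. The functions $\omega(k')^{-1}\phi_t$, $k'\in\tilde U(n')$, are bounded in the Schwartz space. Hence $\|\Psi(f\otimes\phi)\|_X\le C_\phi\|f\|_{X'}$, and $\Psi(f\otimes\phi)\in C(\epsilon,t)$ by Lemma \ref{form}.

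Suppose that $f$ is compactly supported in the big cell of $X'$. By (iii), $\Psi(f\otimes\phi)$ is a Schwartz function on the big cell of $X$, with Fourier transform
\begin{equation}\label{ft}
|\det\xi|^{t/2}\,\hat\phi(\xi,\eta)\,\hat f(\zeta'),\qquad\zeta'=\zeta-{}^t\eta\xi^{-1}\eta .
\end{equation}
We have $\det\Xi=\det\xi\det\zeta'$ and $d\Xi=d\xi\,d\eta\,d\zeta'$. The signature of $\Xi$ is the sum of those of $\xi$ and $\zeta'$. So for each $j$ the measure in Lemma \ref{fourier} is a product measure in $(\xi,\eta)$ and $\zeta'$. It follows that the functions (\ref{ft}) span a dense subspace of $C(\epsilon,t)$. It also follows that, for $\phi_1\in\mc S_j$ and $\phi_2\in\mc S_l$,
\begin{equation}\label{fac}
(\Psi(f_1\otimes\phi_1),\Psi(f_2\otimes\phi_2))_{\epsilon,t}=\delta_{jl}\,B_j(f_1,f_2)\,(\phi_1,\phi_2),
\end{equation}
where $B_j(f_1,f_2)$ does not depend on $\phi_1,\phi_2$.

By $\tilde G'$-invariance, an identity (\ref{fac}) holds whenever $f_1$ and $f_2$ are supported in a common translate of the big cell. Any two Lagrangians have a common Lagrangian complement. So a sufficiently fine partition of unity on $X'$ gives (\ref{fac}) for all smooth $f_1,f_2$. The form $B_j$ is then continuous and $\tilde G'$-invariant. It is positive definite because $I_X(\epsilon,t)$ injects into $C(\epsilon,t)$. Thus it is the inner product of $C'(\epsilon_j,t)$, and $\Psi$ extends to a unitary equivalence. \epf

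\section{Subgroups of a Maximal Parabolic Subgroup}
We now prove Theorem \ref{main}(1). Let $H$ be connected, and assume that $\f h$ contains no $S^2E$ with $\dim E>n$.

Choose a maximal $H$-invariant isotropic subspace $R$, and conjugate $H$ so that the notation of Section 7 applies. Let $\hat H$ be the preimage of $H$ in $\hat Q$, and let $H'$ be its image in $G'=Sp(R^\perp/R)$. By Theorem \ref{par}, it suffices to prove that for each $j$
\begin{equation}\label{goal}
\pi'(\epsilon_j,t)\otimes\tau_j\cong I'(\epsilon_j,0)\otimes\tau_j\qquad\mbox{on }\hat H .
\end{equation}
This is clear if $n'=0$ or if $H'$ is rigid. The group $H'$ preserves no nonzero isotropic subspace. By Theorem \ref{aniso}, we may therefore assume that $V'$ has an $H'$-invariant symplectic subspace $W$ with
$$\dim W=2q=n'+k,\qquad k\ge1,\qquad S^2W\subset\f h'.$$
Since $\f h'$ is reductive, a Levi subalgebra of $\f h$ has a simple ideal $\f s$ that maps isomorphically onto $S^2W$. We shall deduce (\ref{goal}) from Lemma \ref{mult}, applied to $G'$ and to $\mc K^j=\int^\oplus\mc K_\xi\,d\xi$. For almost every $v\in\hat X'$ we may write
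$$c_W(v)=u_1\wedge\dots\wedge u_k\ne0 .$$

\begin{lem}\label{case1}
If $\f s$ acts nontrivially on $R$, then (\ref{goal}) holds.
\end{lem}
\pf Choose a composition factor $R_1/R_2$ of the $H$-module $R$ on which $\f s$ acts nontrivially. This gives an injection
$$\iota:S^2W\cong\f s\to\f{gl}(R_1/R_2).$$
The image of $\f h$ in $\f{gl}(R_1/R_2)$ is reductive. So the radical of $\f h$ and the other simple Levi ideals centralize the image of $\f s$, both there and in $\f h'$. Hence $\iota$ is $H$-equivariant.

A general form $\xi$ on $R$ induces a nondegenerate form on $R_1/R_2$, by identifying this space with the $\xi$-orthogonal complement of $R_2$ in $R_1$. Denote the adjoint for the induced form by $\dagger$. Put
$$\theta_\xi(x,y)={\rm tr}\big(\iota(x)\iota(y)^\dagger\big),\qquad
F_\xi(v)=\det\big(\theta_\xi(u_au_b,u_cu_d)\big)_{a\le b,\ c\le d}.$$
Then $F_\xi$ is the restriction to $\hat X'$ of a homogeneous polynomial of degree $2k+2$. It is rational in $\xi$, and $F_{h\xi}(hv)=F_\xi(v)$ for $h\in H$. If $\xi$ is positive definite, so is $\theta_\xi$, and then $F_\xi\ne0$. Hence $F_\xi\ne0$ for almost every $\xi$, of any signature.

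Take the scalar multiplier $\Delta_\xi(v)=|F_\xi(v)|^{1/(2k+2)}$. Condition (a) of Lemma \ref{mult} holds because $\tau(h)$ carries $\mc K_\xi$ to $\mc K_{h\xi}$. Condition (b) follows from Lemma \ref{int}(2). \epf

\begin{lem}\label{case2}
If $\f s$ acts trivially on $R$, then (\ref{goal}) holds.
\end{lem}
\pf Now $\f s$ acts trivially on $R$, on $V/R^\perp$ and on $V'/W$. So $\f sV\subset R^\perp$ is a symplectic subspace lifting $W$. After conjugating by an element of $Q$, we may assume that $\f sV=W$ is a standard subspace of $V'$ and that $\f s=S^2W$.

With $W^\perp$ taken in $V$, the three summands of $S^2V=S^2W\oplus WW^\perp\oplus S^2W^\perp$ are distinct isotypic components for $\f s$. Therefore
$$\f h=S^2W\oplus WR_0\oplus(\f h\cap S^2W^\perp)$$
for a subspace $R_0\subset W^\perp$ that is stable under the last summand. Since $W+R$ is $H$-invariant, $R_0\subset R$. It follows that $R_0$ and $W+R_0$ are $H$-invariant. Moreover $[WR_0,WR_0]=S^2R_0$, so $S^2(W+R_0)\subset\f h$. Our hypothesis on $H$ gives $n'+k+\dim R_0\le n$, that is,
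\begin{equation}\label{room}
l:=r-\dim R_0\ge k .
\end{equation}

For general $\xi$, the $\xi$-orthogonal complement of $R_0$ in $R$ has an orthogonal basis $a_1,\dots,a_l$ with $\xi(a_i,a_i)=\pm1$. The elements $a_iu_\alpha$ of the Lie algebra of $N_R$ commute. Let $\eta_{i\alpha}$ be the self-adjoint generators of their actions on $\mc K_\xi$. By the joint functional calculus, define
$$\Delta_\xi(v)=\Big|\det\Big(\sum_{i=1}^l\xi(a_i,a_i)\,\eta_{i\alpha}\eta_{i\beta}\Big)_{1\le\alpha,\beta\le k}\Big|^{1/2}.$$
This is independent of the choices of the $a_i$ and $u_\alpha$, and $\Delta_\xi(cv)=|c|\Delta_\xi(v)$.

Let $h\in H$ have image $h'\in H'$. Then $hu_\alpha=h'u_\alpha+b_\alpha$ with $b_\alpha\in R_0$, so
$${\rm Ad}(h)(a_iu_\alpha)=(ha_i)(h'u_\alpha)+(ha_i)b_\alpha .$$
The last term lies in $S^2R$. It acts on $\mc K_{h\xi}$ by a multiple of $\xi(a_i,h^{-1}b_\alpha)=0$. This proves condition (a) of Lemma \ref{mult}.

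For (b), fix orthonormal vectors $u_1^0,\dots,u_k^0\in R'\cap W$. For these vectors, the $\eta_{i\alpha}$ are multiplications by independent linear coordinates on $\mc K_\xi=L^2(d\eta)$. By the Cauchy--Binet formula, the determinant above is a signed sum $\varphi_\xi$ of the squares of the $k\times k$ minors of $(\eta_{i\alpha})$. It has degree at most $2$ in each coordinate, and it is nonzero by (\ref{room}). The group $U(q)\subset Sp(W)$ is transitive on isotropic $k$-planes. So for some $\kappa\in\tilde U(q)$ depending on $v$,
$$\Delta_\xi(v)=|c_W(v)|\;\omega_\xi(\kappa)\,|\varphi_\xi|^{1/2}\,\omega_\xi(\kappa)^{-1}.$$
In particular $\Delta_\xi(v)$ is injective.

Let $|s|<\frac12$. By Lemma \ref{int}(1), multiplication by $|\varphi_\xi|^{s/2}$ maps the Schwartz space continuously onto a dense subspace of $L^2(d\eta)$. The $\tilde U(q)$-orbit of a Schwartz function $\phi$ is bounded in the Schwartz space. Hence
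$$\int_{X'}\|\Delta_\xi(v)^s\phi\|^2\le C(\xi,\phi,s)\int_{X'}|c_W(v)|^{2s},$$
which is finite by Lemma \ref{int}(2) with $d=1$. Thus (b) holds for any countable dense subset $\mc E$ of the Schwartz space. \epf

Lemmas \ref{case1} and \ref{case2} complete the proof of Theorem \ref{main}(1).

\section{Recovering the Parameter from $G_E$}
We begin with the case where $E$ is symplectic. Let $W\subset V$ be symplectic of dimension $2q$. Let $z_t$ be the central element of the enveloping algebra $\mc U$ of $\f{sp}(W)_{\mb C}$ whose Harish-Chandra image is $\prod_{i=1}^q(x_i^2-t^2)$. It is fixed by the principal anti-automorphism. It is formally self-adjoint when $t^2$ is real.

\begin{lem}\label{center}
Suppose that $2q=n+1$. Then $z_t$ annihilates $I^\infty(\epsilon,s)$ if and only if $s^2=t^2$.
\end{lem}
\pf Let $g\in\tilde G$ be such that $L=gL_0$ meets $W^\perp$ trivially. Such $g$ are dense. Then $\ell=L\cap W$ is a line, and $L/\ell$ is the graph of an isomorphism from $W^\perp$ onto $(\ell^\perp\cap W)/\ell$.

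Write the stabilizer of $\ell$ in $\f{sp}(W)$ as $\mb Rx\oplus\f m\oplus\f u$. Here $\f u$ is the nilradical, $\f m\cong\f{sp}(q-1,\mb R)$, and $x$ is the central element of the Levi factor that acts on $\ell$ by $1$. Both $\f u$ and $x$ preserve $L$, with traces $0$ and $1$ on $L$. Let $f\in I^\infty(\epsilon,s)$ and put $\phi(h)=f(hg)$ for $h\in\widetilde{Sp}(W)$. Since $\rho=q$, the right derivatives of $\phi$ satisfy
$$\f u\,\phi=0,\qquad x\,\phi=-(s+q)\phi .$$
By the definition of the Harish-Chandra homomorphism,
$$z_t\equiv z'\,\big((x+q)^2-t^2\big)\pmod{\mc U\f u},$$
where $z'$ is a nonzero central element of the enveloping algebra of $\f m_{\mb C}$. Therefore
$$(z_tf)(g)=(s^2-t^2)\,(z'\phi)(1).$$
This vanishes if $s^2=t^2$. On the other hand, the description of $L/\ell$ as a graph shows that $\f m$ injects into the tangent space of $X$ at $L$. So $\phi$ can have any prescribed finite jet along $\exp\f m$, and $(z'\phi)(1)\ne0$ for some $f$. \epf

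\noindent Proof of Theorem \ref{main}(2):
We already know that $\pi(\epsilon,t)\cong\pi(\epsilon,-t)$. Conversely, let $U$ be a unitary $\tilde G_E$-equivalence from $\pi(\epsilon,t)$ to $\pi(\epsilon,s)$, where $\dim E=n+1$. Put $R=E\cap E^\perp$. After a conjugation, $E=R\oplus W$ in the notation of Section 7, where $W\subset V'$ is symplectic of dimension $n'+1$. The group $G_E$ contains $Sp(W)$ and $N_E=\exp(S^2R+RW)$.

Let $\mc N$ be the von Neumann algebra on $\mc K$ generated by $\sigma(N_E)$. Since $\exp S^2R\subset N_E$, it contains all bounded functions of $\xi$. So it is the direct integral of the algebras generated by $N_E$ on the spaces $\mc K_\xi$. Each $\mc K_\xi$ is the tensor product of the Schr\"odinger models for $W$ and for $W^\perp\cap V'$. The group $N_E$ acts irreducibly on the first factor, and both $N_E$ and $\omega_\xi(\widetilde{Sp}(W))$ act on that factor only. Hence $\mc N$ contains $\omega(\widetilde{Sp}(W))$, as well as the projections onto the $\mc K^j$.

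By Theorem \ref{par}, both representations are normal $\mc N$-modules, with $\mc N$ acting on the factors $\mc K^j$. Since $U$ intertwines $N_E$, it intertwines $\mc N$. So $U$ matches the summands with $j=0$. On them it intertwines both $\pi'(g)\otimes\omega(g)$ and $1\otimes\omega(g)$, for $g\in\widetilde{Sp}(W)$. Thus it is an $\widetilde{Sp}(W)$-equivalence
$$\pi'(\epsilon_0,t)\otimes1\cong\pi'(\epsilon_0,s)\otimes1 .$$
For smooth sections $f_1,f_2$ and $\phi_1,\phi_2\in\mc K^0$, Lemma \ref{center} applied to $G'$ gives
$$\big(U(f_1\otimes\phi_1),\,z_tf_2\otimes\phi_2\big)=\big(U(z_tf_1\otimes\phi_1),\,f_2\otimes\phi_2\big)=0 .$$
So $z_t$ annihilates $I'^\infty(\epsilon_0,s)$. By the same lemma, $s=\pm t$. \epf

\noindent Proof of Corollary \ref{cor}:
If $\dim E=n+1$, then $E$ is not isotropic. So $S^2E$ contains $\f{sl}(2,\mb R)$, and its dimension is $\frac12(n+1)(n+2)$. Together with Theorem \ref{main}, this gives (2).

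For (1), note that $Sp([\frac n2]+1,\mb R)$ contains some $G_E$ with $\dim E=n+1$. Conversely, suppose that $S^2E\subset\f h$ with $\dim E=n+1$. Let $W$ be the span of $HE$. By Lemma \ref{span}, $S^2W\subset\f h$. Then $S^2(W\cap W^\perp)$ is an ideal of $\f h$ consisting of nilpotent operators. It is zero because $V$ is completely reducible. So $W$ is symplectic of dimension greater than $n$, and $H\supset Sp(W)$. \epf

\end{document}
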